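\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\rvC}{\mathsf{C}}
\newcommand{\rvV}{\mathsf{V}}
\newcommand{\Vfc}{\mathbf{V}_{\mathrm{fc}}}
\newcommand{\Lfc}{\mathcal{L}_{\mathrm{fc}}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\tilU}{\tilde{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A Short Proof of the Second-Order Converse for the Gaussian
Multiple-Access Channel at Corner Points}
\author{Claude}
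\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Tan's second-order converse at the corner points of
the capacity region of the two-user Gaussian multiple-access channel, for all
powers and every average error probability $\eps\in(0,1)$. The proof applies
the Verd\'u--Han change of measure to two families of output distributions.
Exponentially tilted Gaussians show that, on the event of correct decoding,
Lipschitz functions of the first codeword plus noise are concentrated. A
Gaussian whose variance is doubled on a subspace bounds the energy of the second
codeword in that subspace and also cancels the cross term there. No subcode is
extracted, and neither the good-code output theorem nor the Brascamp--Lieb
inequality is needed. Beyond elementary probability and linear algebra, the only
tools are the Gaussian concentration inequality and the scalar central limit
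theorem.
\end{abstract}

\section{Introduction}
In the two-user Gaussian multiple-access channel (MAC), a receiver observes the
sum of two independently chosen codewords in white Gaussian noise and must
recover both. With powers $P_1$ and $P_2$, the capacity region, found by
Cover~\cite{Cover} and Wyner~\cite{Wyner}, is given by
\begin{equation}
R_1\le\rvC(P_1),\qquad R_2\le\rvC(P_2),\qquad R_1+R_2\le\rvC(P_1+P_2),
\label{eq:region}
\end{equation}
where $\rvC(x):=\frac12\log(1+x)$. At each of its two corner points, the
sum-rate constraint and one individual constraint hold with equality.

At blocklength $n$ and fixed error probability, the best rates differ from a
boundary point by terms of order $n^{-1/2}$. Tan~\cite{TanCorner} recently
determined these terms at the corner points by proving that the known inner
bounds are tight. The obstacle is the inner product of the two codewords, which
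enters the sum-rate information density. It is asymptotically Gaussian for
random spherical codebooks, but need not be for an arbitrary code. This paper
gives a simpler way past that obstacle. The theorem is Tan's; our contribution
is the proof.

\subsection{Related Work}
The inner bound is due to MolavianJazi and Laneman~\cite{ML} and to Scarlett,
Martinez, and Guill\'en i F\`abregas~\cite{SMG}; see also Yavas, Kostina, and
Effros~\cite{YKE}. Earlier converses used the wringing method of
Dueck~\cite{Dueck} and Ahlswede~\cite{Ahlswede}. With it, Fong and
Tan~\cite{FongTan} proved the strong converse for the Gaussian MAC, and
Kosut~\cite{Kosut} obtained a remainder of the correct order $n^{-1/2}$.

The closest work is~\cite{TanCorner}, and we keep its geometric plan. That plan
is to treat the user-1 codeword plus noise as nearly Gaussian, to split $\bbR^n$
into an ``exceptional'' and a ``diffuse'' subspace according to the spectrum of
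the user-2 codebook, and to enlarge the output variance on the exceptional
subspace. The scales $n^{3/4}$ and $n^{3/8}$ below also come
from~\cite{TanCorner}.

Later papers develop these ideas for other problems. Tan~\cite{TanFace} treats
the interior of the sum-rate face. According to the accounts
in~\cite{YavasTan,HanYagi}, on which our description relies, that converse also
uses a rectangular subcode and a spectral split. Yavas and Tan~\cite{YavasTan}
treat discrete memoryless MACs, using a rectangular subcode that is further
partitioned into cells. Han and Yagi~\cite{HanYagi} use the spectral split
without restricting the code to give an elementary proof of the $K$-user strong
converse, which is a first-order statement.

Several other ingredients have known sources. Lemma~\ref{lem:vh} is the change
of measure of Verd\'u and Han~\cite{VH,Han98}, with free output distributions as
in Hayashi and Nagaoka~\cite{HN}. Working on the event of correct decoding is a
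standard device in strong converses; see Tyagi and Watanabe~\cite{TW}, who
credit Gu and Effros, and see~\cite{YavasTan} for the MAC. Polyanskiy and
Verd\'u~\cite{PV} studied Lipschitz functions of the output of a good code under
the maximal error criterion. Proposition~\ref{prop:lip} is an average-error
counterpart, and its tilting argument is the usual passage from exponential
moments to transportation inequalities~\cite{BG}. Finally, deducing the
Gaussianity of most projections from concentration of measure, as in
Proposition~\ref{prop:tails}, goes back to Sudakov~\cite{Sudakov}; see also
Bobkov~\cite{Bobkov}.

\subsection{Main Contribution and Techniques}
Write the output as $Y=U+X_2$, where $U:=X_1+Z$ is the user-1 codeword plus
noise. Three observations shorten the converse.

First, the near-Gaussianity of $U$ follows from the Verd\'u--Han argument
itself, once the output distribution is tilted by the function one wants to
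control (Proposition~\ref{prop:lip}). This works directly under average error.
It replaces the rectangular trimming, the simulated decoder, the good-code output
theorem, and the Brascamp--Lieb inequality
in~\cite[Secs.~III-C and III-H]{TanCorner}.

Second, it is enough to \emph{double} the output variance on a subspace. If
$\Pi$ is the projection onto that subspace, doubling subtracts a multiple of
$\|\Pi Y\|^2$ from the sum-rate information density. We then use the two
pointwise inequalities
\begin{align}
\|\Pi Y\|^2&\ge\|\Pi X_2\|^2+2\langle U,\Pi X_2\rangle,\label{eq:sq1}\\
\|\Pi Y\|^2&\ge4\langle U,\Pi X_2\rangle,\label{eq:sq2}
\end{align}
in which the two sides differ by $\|\Pi U\|^2$ and $\|\Pi(U-X_2)\|^2$,
respectively. Inequality~\eqref{eq:sq1} bounds the energy of $X_2$ in the
subspace. It replaces the auxiliary user-2 channel, the covariance-sensitive
converse, and the log-determinant analysis
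in~\cite[Secs.~III-D to III-F]{TanCorner}. Inequality~\eqref{eq:sq2} removes the
cross term on the subspace, whatever the energies of the codewords. It replaces
the energy expurgation and the likelihood estimates
in~\cite[Secs.~III-G, III-I, and III-J]{TanCorner}.

Third, we study $\langle U,X_2\rangle$ given $U$, and never isolate
$\langle X_1,X_2\rangle$. All other terms in the information densities are
independent of the user-2 message. Hence the deconvolution and the
characteristic function calculation in~\cite[Secs.~III-H and III-K]{TanCorner}
are not needed.

No result of~\cite{TanCorner} or of its sequels is used in the proof.

\subsection{Notation}
Logarithms are natural, $[M]:=\{1,\ldots,M\}$, $a^+:=\max\{a,0\}$, and
$\ind_{\calS}$ is the indicator of $\calS$. Vectors lie in $\bbR^n$ with the
Euclidean norm, and their dependence on $n$ is suppressed. The identity matrix
is $I$, the operator norm is $\|\cdot\|_{\mathrm{op}}$, and $\varphi_q$ is the
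density of $\calN(0,qI)$. A \emph{projection} is always a nonrandom orthogonal
projection. The symbol $\Rightarrow$ means convergence in distribution.

\section{Problem Setting, Definitions and Main Result}
We use the formulation of~\cite{TanCorner}.

\subsection{Gaussian MAC model}
Over $n$ channel uses, the inputs $X_1,X_2\in\bbR^n$ produce the output
\begin{equation}
Y=X_1+X_2+Z,
\end{equation}
where $Z\sim\calN(0,I)$ is independent of the inputs. The powers $P_1,P_2>0$ are
fixed, and we put
\[
P_\Sigma:=P_1+P_2,\qquad q_1:=1+P_1,\qquad q_\Sigma:=1+P_\Sigma.
\]

\subsection{Definitions}
\begin{definition}[Code]
A code of length $n$ consists of codewords $x_j(m)\in\bbR^n$, for $j\in\{1,2\}$
and $m\in[M_j]$, with $\|x_j(m)\|^2\le nP_j$, and a partition of $\bbR^n$ into
measurable decoding regions $\calB(m_1,m_2)$. The messages $W_1,W_2$ are
independent and uniform on $[M_1]$ and $[M_2]$, and $X_j:=x_j(W_j)$. The
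\emph{success event} is $\calS:=\{Y\in\calB(W_1,W_2)\}$, and the average error
probability is $\eps_n:=1-\Pr(\calS)$.
\end{definition}

\begin{definition}[Second-order region]
Let $(R_1^*,R_2^*)$ be a boundary point of~\eqref{eq:region}. Call
$(L_1,L_2)\in\bbR^2$ \emph{achievable} at this point with error $\eps$ if some
sequence of codes, one of each length $n$, satisfies
\begin{equation}
\limsup_{n\to\infty}\eps_n\le\eps\quad\text{and}\quad
\liminf_{n\to\infty}\frac{\log M_j-nR_j^*}{\sqrt n}\ge L_j,\quad j\in\{1,2\}.
\label{eq:ach}
\end{equation}
The closure of the set of such pairs is denoted by $\calL(\eps;R_1^*,R_2^*)$.
\end{definition}

\subsection{Existing second-order inner bound}
By the symmetry between the users, it suffices to consider the first corner,
\[
(R_1^*,R_2^*):=\big(\rvC(P_1),\,\rvC(P_\Sigma)-\rvC(P_1)\big).
\]
Let $\rvV(x):=\frac{x(x+2)}{2(1+x)^2}$ be the Gaussian dispersion
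function.\footnote{This is the standard formula, as given
in~\cite[Sec.~I-A]{TanCorner}. The different expression displayed in Sec.~II-B
of that paper is a misprint.} Let $(G_1,G_\Sigma)\sim\calN(0,\Vfc)$, where
\begin{equation}
\Vfc:=\begin{bmatrix}
\rvV(P_1)&\dfrac{P_1(2+P_\Sigma)}{2q_1q_\Sigma}\\[3mm]
\dfrac{P_1(2+P_\Sigma)}{2q_1q_\Sigma}&\rvV(P_\Sigma)+\dfrac{P_1P_2}{q_\Sigma^2}
\end{bmatrix},
\end{equation}
and define the closed set
\begin{equation}
\Lfc(\eps;P_1,P_2):=\big\{(L_1,L_2):
\Pr(G_1\ge L_1,\ G_\Sigma\ge L_1+L_2)\ge1-\eps\big\}.
\end{equation}
Since $(G_1,G_\Sigma)$ and its negative have the same law, this is the region of
the same name in~\cite{TanCorner}.

\begin{theorem}[Inner bound~\cite{ML,SMG,YKE}]\label{thm:inner}
If $0<\eps<1$, then $\calL(\eps;R_1^*,R_2^*)\supseteq\Lfc(\eps;P_1,P_2)$.
\end{theorem}

\subsection{Main result}
We prove the matching converse, which is the main theorem of~\cite{TanCorner}.

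\begin{theorem}[Outer bound]\label{thm:outer}
If $0<\eps<1$, then $\calL(\eps;R_1^*,R_2^*)\subseteq\Lfc(\eps;P_1,P_2)$.
\end{theorem}

Theorem~\ref{thm:inner} is needed only for the following consequence.

\begin{corollary}
If $0<\eps<1$, then $\calL(\eps;R_1^*,R_2^*)=\Lfc(\eps;P_1,P_2)$.
\end{corollary}

\section{Proof of Theorem~\ref{thm:outer}}
The proof has three stages. Subsections~\ref{sec:dens} and~\ref{sec:vh} compute
the information densities and establish the change of measure.
Subsections~\ref{sec:tilt} and~\ref{sec:double} apply it to the user-1
constraint and to the sum-rate constraint. Subsections~\ref{sec:tails}
and~\ref{sec:end} compare the remaining cross term with a Gaussian variable and
conclude.

\subsection{Spherical reduction and information densities}\label{sec:dens}
Fix an achievable pair $(L_1,L_2)$ and codes satisfying~\eqref{eq:ach}, and put
$L_\Sigma:=L_1+L_2$. We may assume that
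\begin{equation}
\|x_j(m)\|^2=nP_j\quad\text{for all $j$ and $m$}.\label{eq:sphere}
\end{equation}
This is the usual padding argument (see, e.g.,~\cite{PPV}). Take the code of
length $n-1$, append to each codeword the coordinate
$(nP_j-\|x_j(m)\|^2)^{1/2}$, and let the decoder ignore the last output. The new
codes still satisfy~\eqref{eq:ach}.

Fix an integer $N\ge3$ and put $\eta:=1/N$. From now on, $n$ is large enough
that
\begin{equation}
\log M_1\ge n\rvC(P_1)+(L_1-\eta)\sqrt n,\qquad
\log(M_1M_2)\ge n\rvC(P_\Sigma)+(L_\Sigma-\eta)\sqrt n.\label{eq:rates}
\end{equation}
Constants in $O(\cdot)$ depend only on $P_1,P_2,L_1,L_2$, and $\eta$.

Put $U:=X_1+Z$ and
\begin{equation}
A_j:=\frac{\langle X_1,Z\rangle-\frac{P_j}{2}(\|Z\|^2-n)}{q_j\sqrt n},
\qquad j\in\{1,\Sigma\}.
\end{equation}
The triple $(U,A_1,A_\Sigma)$ is a function of $(W_1,Z)$, so it is independent
of $W_2$. Expanding $\|U\|^2$ and $\|Y\|^2=\|U+X_2\|^2$ with the help
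of~\eqref{eq:sphere} gives
\begin{align}
\log\frac{\varphi_1(Z)}{\varphi_{q_1}(U)}
&=n\rvC(P_1)+\sqrt n\,A_1,\label{eq:i1}\\
\log\frac{\varphi_1(Z)}{\varphi_{q_\Sigma}(Y)}
&=n\rvC(P_\Sigma)+\sqrt n\,A_\Sigma+\frac{\langle U,X_2\rangle}{q_\Sigma}.
\label{eq:iS}
\end{align}

For comparison, let $\tilU\sim\calN(0,q_1I)$ and
$T\sim\calN(0,q_1P_2/q_\Sigma^2)$ be independent of each other and of
$(W_1,W_2,Z)$. By~\eqref{eq:sphere},
\begin{equation}
\frac{\langle\tilU,X_2\rangle}{q_\Sigma\sqrt n}
\quad\text{has the same law as } T.\label{eq:T}
\end{equation}
Substituting $T$ for the normalized cross term in~\eqref{eq:iS} produces the
desired limit, as we now check. The later subsections justify this
substitution.

\begin{lemma}[Gaussian limit]\label{lem:clt}
We have $\bbE|A_1|\le1$, $\bbE|A_\Sigma|\le1$, and
$(A_1,A_\Sigma+T)\Rightarrow(G_1,G_\Sigma)$.
\end{lemma}
\begin{proof}
Condition on $X_1$ and rotate it onto the first coordinate axis. This shows
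that $n^{-1/2}(\langle X_1,Z\rangle,\|Z\|^2-n)$ has the law of
\[
\Big(\sqrt{P_1}\,Z_1,\ n^{-1/2}\sum_{i=1}^n(Z_i^2-1)\Big).
\]
These two coordinates are centered and uncorrelated, with variances $P_1$
and~$2$. They become independent when the negligible term $i=1$ is dropped from
the sum, so by the central limit theorem the pair converges to
$\calN(0,\operatorname{diag}(P_1,2))$. Hence $(A_1,A_\Sigma)$ converges to a
centered Gaussian vector and, both for finite $n$ and in the limit, its second
moments are
\[
\bbE[A_jA_k]=\frac{P_1+P_jP_k/2}{q_jq_k},\qquad j,k\in\{1,\Sigma\}.
\]
In particular, $\bbE[A_j^2]\le1$. The moments with $j=1$ form the first row of
$\Vfc$. Adding the independent variable $T$ gives the remaining entry, because
\[
\frac{P_1+P_\Sigma^2/2+q_1P_2}{q_\Sigma^2}
=\rvV(P_\Sigma)+\frac{P_1P_2}{q_\Sigma^2}.\qedhere
\]
\end{proof}

\subsection{A pointwise Verd\'u--Han bound}\label{sec:vh}
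We state the change of measure as an inequality that holds everywhere on the
success event, with a random slack of mean one. In this form it yields bounds on
expectations as well as on probabilities.

\begin{lemma}[Change of measure]\label{lem:vh}
Let $g_m$, for $m\in[M_2]$, and $h$ be positive probability densities on
$\bbR^n$. There are random variables $\Delta_g,\Delta_h\ge0$ of mean one such
that, on $\calS$,
\begin{equation}
\log M_1\le\log\frac{\varphi_1(Z)}{g_{W_2}(U)}+\Delta_g,\qquad
\log(M_1M_2)\le\log\frac{\varphi_1(Z)}{h(Y)}+\Delta_h.\label{eq:vh}
\end{equation}
\end{lemma}
\begin{proof}
Set $\Delta_g:=\ind_{\calS}M_1g_{W_2}(U)/\varphi_1(Z)$ and
$\Delta_h:=\ind_{\calS}M_1M_2h(Y)/\varphi_1(Z)$. Then~\eqref{eq:vh} follows from
$\log a\le a$. Given the messages, the density of $Y$ cancels the denominator
$\varphi_1(Z)$. Since the decoding regions partition $\bbR^n$,
\[
\bbE[\Delta_g]=\frac1{M_2}\sum_{m_2}\sum_{m_1}
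\int_{\calB(m_1,m_2)}g_{m_2}\big(y-x_2(m_2)\big)\,dy\le1,\qquad
\bbE[\Delta_h]=\sum_{m_1,m_2}\int_{\calB(m_1,m_2)}h(y)\,dy=1.
\]
Adding a nonnegative constant to $\Delta_g$ makes its mean exactly one.
\end{proof}

Take $g_m=\varphi_{q_1}$ for all $m$. By~\eqref{eq:rates} and~\eqref{eq:i1},
there is a random variable $\Delta_1\ge0$ of mean one such that
\begin{equation}
L_1-\eta\le A_1+\frac{\Delta_1}{\sqrt n}\quad\text{on }\calS.\label{eq:user1}
\end{equation}

\subsection{Tilted output distributions and user-1 regularity}\label{sec:tilt}
At the first corner, the information density~\eqref{eq:i1} exceeds $\log M_1$
by at most an amount of order $\sqrt n$. By Lemma~\ref{lem:vh}, no other output
distribution can lower it by more than that order on $\calS$. This forces $U$ to
resemble $\tilU$ in the following sense.

\begin{proposition}[Lipschitz functions of $U$]\label{prop:lip}
Let $\ell>0$. For each $m\in[M_2]$, let $f_m:\bbR^n\to\bbR$ be $\ell$-Lipschitz
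with $\bbE[f_m(\tilU)]=0$. Then
\begin{equation}
\bbE\big[\ind_{\calS}\,f_{W_2}(U)^+\big]=O(\ell\,n^{1/4}).
\end{equation}
\end{proposition}

The proof uses the classical inequality of Tsirelson, Ibragimov, and Sudakov,
stated here for variance~$q_1$.

\begin{lemma}[{Gaussian concentration~\cite[Thm.~5.5]{BLM}}]\label{lem:conc}
If $f:\bbR^n\to\bbR$ is $1$-Lipschitz and $\bbE[f(\tilU)]=0$, then
$\bbE[e^{\theta f(\tilU)}]\le e^{q_1\theta^2/2}$ for all $\theta\in\bbR$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:lip}]
By scaling, assume $\ell=1$. Put $\theta:=n^{1/4}$ and define the densities
\[
g_m(u):=\frac{\varphi_{q_1}(u)\,e^{\theta f_m(u)}}{\bbE[e^{\theta f_m(\tilU)}]}
\ \ge\ \varphi_{q_1}(u)\,e^{\theta f_m(u)-q_1\sqrt n/2},
\]
where the inequality is Lemma~\ref{lem:conc}. Lemma~\ref{lem:vh},
with~\eqref{eq:rates} and~\eqref{eq:i1}, gives
\[
n^{1/4}f_{W_2}(U)\le\sqrt n\,\Big(A_1-L_1+\eta+\frac{q_1}2\Big)+\Delta_g
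\quad\text{on }\calS.
\]
The absolute value of the right-hand side has mean $O(\sqrt n)$. Divide by
$n^{1/4}$.
\end{proof}

\subsection{Variance doubling and the spectral split}\label{sec:double}
We turn to the sum rate. Let $\Pi$ be any projection, let $r$ be its rank, and
let $h$ be the density of $\calN(0,q_\Sigma(I+\Pi))$. Since
$(I+\Pi)^{-1}=I-\frac12\Pi$,
\[
h(y)=2^{-r/2}\exp\Big(\frac{\|\Pi y\|^2}{4q_\Sigma}\Big)\varphi_{q_\Sigma}(y).
\]
Apply Lemma~\ref{lem:vh}, and use~\eqref{eq:rates}, \eqref{eq:iS}, and
$\frac r2\log2\le r$. We obtain a random variable $\Delta_\Pi\ge0$ of mean one
such that
\begin{equation}
\frac{\|\Pi Y\|^2}{4q_\Sigma}\le\frac{\langle U,X_2\rangle}{q_\Sigma}
+\sqrt n\,(A_\Sigma-L_\Sigma+\eta)+r+\Delta_\Pi\quad\text{on }\calS.
\label{eq:double}
\end{equation}
This inequality has two consequences.

\begin{proposition}[Variance doubling]\label{prop:double}
For every projection $\Pi$ of rank $r$,
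\begin{equation}
\bbE\big[\ind_{\calS}\|\Pi X_2\|^2\big]=O(n^{3/4}+r).\label{eq:energy}
\end{equation}
Moreover, with $D:=(I-\Pi)X_2/(q_\Sigma\sqrt n)$,
\begin{equation}
L_\Sigma-\eta\le A_\Sigma+\langle U,D\rangle+\frac{r+\Delta_\Pi}{\sqrt n}
\quad\text{on }\calS.\label{eq:sum}
\end{equation}
\end{proposition}
\begin{proof}
Inserting~\eqref{eq:sq2} into~\eqref{eq:double} gives~\eqref{eq:sum}.
Inserting~\eqref{eq:sq1} instead gives
\[
\|\Pi X_2\|^2\le\langle U,(4I-2\Pi)X_2\rangle
+4q_\Sigma\big[\sqrt n\,(A_\Sigma-L_\Sigma+\eta)+r+\Delta_\Pi\big]
\quad\text{on }\calS.
\]
Multiply by $\ind_{\calS}$ and take expectations. The second term contributes
$O(\sqrt n+r)$. The functions $f_m(u):=\langle u,(4I-2\Pi)x_2(m)\rangle$ are
$4\sqrt{nP_2}$-Lipschitz and satisfy $\bbE[f_m(\tilU)]=0$. By
Proposition~\ref{prop:lip}, the first term therefore contributes at most
$O(n^{3/4})$.
\end{proof}

We now choose $\Pi$. To turn~\eqref{eq:energy} into a statement about $W_2$
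alone, let $J$ be the indicator of the event $\{\Pr(\calS\mid W_2)\ge\eta\}$.
Then $J$ is a function of $W_2$, and
\begin{equation}
\Pr(\calS\cap\{J=0\})\le\eta,\qquad J\le\eta^{-1}\Pr(\calS\mid W_2).
\label{eq:J}
\end{equation}
Let $K:=\bbE[JX_2X_2^\top]$ have eigenvalues
$\lambda_1\ge\cdots\ge\lambda_n\ge0$. For the rest of the proof,
$r:=\lceil n^{3/8}\rceil$, and $\Pi$ is the projection onto the span of
orthonormal eigenvectors for $\lambda_1,\ldots,\lambda_r$. It depends only on
the code and on $\eta$, so Proposition~\ref{prop:double} applies to it.
By~\eqref{eq:J} and~\eqref{eq:energy},
\begin{equation}
\lambda_1+\cdots+\lambda_r=\tr(\Pi K)=\bbE\big[J\|\Pi X_2\|^2\big]
\le\eta^{-1}\bbE\big[\ind_{\calS}\|\Pi X_2\|^2\big]=O(n^{3/4}).
\label{eq:top}
\end{equation}
Thus $\lambda_{r+1}\le\tr(\Pi K)/r=O(n^{3/8})$, and
\begin{equation}
\big\|\bbE[JDD^\top]\big\|_{\mathrm{op}}
=\frac{\lambda_{r+1}}{q_\Sigma^2n}=O(n^{-5/8}).\label{eq:op}
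\end{equation}

\subsection{Gaussian tails for the remaining cross term}\label{sec:tails}
By~\eqref{eq:op}, the distribution of $\langle u,D\rangle$ on $\{J=1\}$ varies
slowly with $u$. Proposition~\ref{prop:lip} then allows us to replace $U$ by
$\tilU$, for which~\eqref{eq:T} is available.

\begin{proposition}[Conditional tail bound]\label{prop:tails}
There is a closed set $\calU\subseteq\bbR^n$ such that
$\Pr(\calS\cap\{U\notin\calU\})\to0$ and
\begin{equation}
\Pr\big(J=1,\ \langle u,D\rangle\ge t\big)\le\Pr(T\ge t)+3\eta
\quad\text{for all }u\in\calU\text{ and }t\in\bbR.\label{eq:tails}
\end{equation}
\end{proposition}
\begin{proof}
We first approximate half-lines by finitely many Lipschitz functions. Define
$t_1<\cdots<t_{N-1}$ by $\Pr(T<t_i)=i\eta$, and put $t_N:=\infty$. Let
$\psi_1\equiv1$. For $2\le i\le N-1$, let $\psi_i$ equal $0$ on
$(-\infty,t_{i-1}]$, equal $1$ on $[t_i,\infty)$, and be linear in between.
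These functions have a common Lipschitz constant $\kappa=O(1)$. For every
$t\in\bbR$ there is an index $i$ with
\begin{equation}
\ind_{[t,\infty)}\le\psi_i\quad\text{and}\quad
\bbE[\psi_i(T)]\le\Pr(T\ge t)+2\eta.\label{eq:bracket}
\end{equation}
Indeed, take $i=1$ if $t<t_2$, and otherwise take $i$ with $t_i\le t<t_{i+1}$.
In both cases, $\bbE[\psi_i(T)]\le1-(i-1)\eta$ and $\Pr(T\ge t)\ge1-(i+1)\eta$.

Now define
\[
F_i(u):=\bbE\big[J\,\psi_i(\langle u,D\rangle)\big],\qquad
\calU:=\big\{u:F_i(u)\le\bbE[\psi_i(T)]+\eta\text{ for all }i\in[N-1]\big\}.
\]
Then~\eqref{eq:tails} follows from~\eqref{eq:bracket}, and it remains to bound
$\Pr(\calS\cap\{U\notin\calU\})$.

By the Cauchy--Schwarz inequality and~\eqref{eq:op},
\[
|F_i(u)-F_i(u')|\le\kappa\,\bbE\big[J\langle u-u',D\rangle^2\big]^{1/2}
\le O(n^{-5/16})\,\|u-u'\|.
\]
In particular, $\calU$ is closed. Next, $D$ differs from
$X_2/(q_\Sigma\sqrt n)$ by $\Pi X_2/(q_\Sigma\sqrt n)$, and
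$\bbE[J\langle\tilU,\Pi X_2\rangle^2]=q_1\tr(\Pi K)$. Since $J\psi_i\le\psi_i$,
it follows from~\eqref{eq:T} and~\eqref{eq:top} that
\[
\bbE[F_i(\tilU)]\le\bbE[\psi_i(T)]
+\frac{\kappa\sqrt{q_1\tr(\Pi K)}}{q_\Sigma\sqrt n}
=\bbE[\psi_i(T)]+O(n^{-1/8}).
\]
Apply Proposition~\ref{prop:lip} with $f_m:=F_i-\bbE[F_i(\tilU)]$ for every $m$.
The last two displays give
\[
\bbE\Big[\ind_{\calS}\big(F_i(U)-\bbE[\psi_i(T)]\big)^+\Big]
\le O(n^{-5/16}\,n^{1/4})+O(n^{-1/8})=O(n^{-1/16}).
\]
Markov's inequality and a union bound over the $N-1$ indices now yield
$\Pr(\calS\cap\{U\notin\calU\})=O(n^{-1/16})$.
\end{proof}

\subsection{Completion of the proof}\label{sec:end}
All probabilities above refer to the original independent messages, so we can
finish by conditioning on $(W_1,Z)$.

\begin{proof}[Proof of Theorem~\ref{thm:outer}]
The slack terms $\Delta_1/\sqrt n$ in~\eqref{eq:user1} and
$(r+\Delta_\Pi)/\sqrt n$ in~\eqref{eq:sum} are nonnegative and have mean $o(1)$.
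Hence both are at most $\eta$ with probability $1-o(1)$. Together
with~\eqref{eq:J} and Proposition~\ref{prop:tails}, this gives
\[
\Pr(\calS)\le\Pr\big(U\in\calU,\ A_1\ge L_1-2\eta,\ J=1,\
\langle U,D\rangle\ge L_\Sigma-2\eta-A_\Sigma\big)+\eta+o(1).
\]
Condition on $(W_1,Z)$. This fixes $(U,A_1,A_\Sigma)$ and does not change the
law of $(J,D)$, which is a function of $W_2$. Applying~\eqref{eq:tails} with
$u=U$ and $t=L_\Sigma-2\eta-A_\Sigma$, and then averaging, we obtain
\[
1-\eps_n=\Pr(\calS)\le
\Pr\big(A_1\ge L_1-2\eta,\ A_\Sigma+T\ge L_\Sigma-2\eta\big)+4\eta+o(1).
\]
Let $n\to\infty$. Since the quadrant is closed, Lemma~\ref{lem:clt} gives
\[
1-\eps\le\Pr\big(G_1\ge L_1-2\eta,\ G_\Sigma\ge L_\Sigma-2\eta\big)+4\eta.
\]
Letting $\eta=1/N\downarrow0$ shows that $(L_1,L_2)\in\Lfc(\eps;P_1,P_2)$. This
set is closed, so it also contains the closure of the set of achievable pairs.
\end{proof}

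\section{Conclusion and Future Work}
The corner-point converse follows from one change of measure and two choices of
output distribution. Tilting controls Lipschitz functions of $X_1+Z$. Doubling
the variance bounds the user-2 energy in a few leading directions and removes
the cross term there. Concentration handles all other directions.

The corner assumption is essential in Proposition~\ref{prop:lip}. If the user-1
rate stays below $\rvC(P_1)$ by a constant, the same calculation gives only
$O(\ell\sqrt n)$, which is too weak for both of its applications. We therefore
do not recover the result of~\cite{TanFace} for the interior of the sum-rate
face. It would be interesting to know whether that result, or the discrete
converse of~\cite{YavasTan}, can be shortened in a similar way.

\end{document}
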